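\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U_\star}
\newcommand{\W}{\mathsf W}
\newcommand{\T}{\mathsf T}
\newcommand{\N}{\mathsf N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Nonlinear diffusions: superposition of Barenblatt solutions,\\
arrival times and the sharp speed of propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the porous medium equation $\partial_tu=\Delta u^p$ in $\R^d$, we prove
that the time at which the solution reaches a given point, raised to the power
$-1/(p-1)$, is a sublinear functional of the initial datum. It is therefore
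bounded by an explicit Riesz potential of the datum, with equality for
Barenblatt solutions. In every dimension, no solution spreads faster than the
Barenblatt solution of the same mass, and the arrival time of the free boundary
obeys a sharp Lipschitz estimate with respect to the datum. Among data with a
given mass in a ball, the uniform shell is the last to reach the center. We also
obtain explicit pointwise bounds by Barenblatt profiles, valid at all times.
These results come from a superposition inequality, which is reversed for fast
diffusion and controls all convex moments. Finally, for $p>1$, we give a
negative answer to a question of Dolbeault and Toscani on the higher order
derivatives of the second moment.

\medskip\noindent\textbf{Keywords.} Porous medium equation; fast diffusion;
Barenblatt solutions; free boundary; waiting time; convex order; second moment.

\noindent\textbf{Mathematics Subject Classification.} 35K65, 35R35, 35B45, 35B40.
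\end{abstract}

\section{Introduction}\label{Sec:Intro}

We study the nonnegative solutions of
\begin{equation}\label{poro}
\frac{\partial u}{\partial t}=\Delta u^p\quad\text{in }(0,\infty)\times\R^d\,,
\qquad u(0,\cdot)=u_0\,,
\end{equation}
where $d\ge1$, $p>\max\{0,1-2/d\}$, $p\ne1$, and $u_0$ is a finite nonnegative
measure. Let $\mu:=2+d\,(p-1)$. The Barenblatt solution $\U$ is the solution
with $u_0=\delta_0$. If $p>1$, it is given by
\begin{equation}\label{ba}
\frac p{p-1}\,\U(t,x)^{p-1}=\frac{\big(R_\star(t)^2-|x|^2\big)_+}{2\,\mu\,t}\,,
\qquad R_\star(t)=r_\star\,t^{1/\mu}\,,
\end{equation}
where the condition of unit mass determines $r_\star$:
\[
r_\star^n=\frac{(2\,n\,p)^{1/(p-1)}\,\Gamma(1+n/2)}
{\pi^{d/2}\,\Gamma\big(p/(p-1)\big)}\,,\qquad
n:=\frac\mu{p-1}=d+\frac2{p-1}\,.
\]

The function $\U$ attracts all solutions of unit mass \cite{FK}. It is also
extremal among them at finite times. J.~Dolbeault and G.~Toscani \cite{DT} make
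this precise for the second moment and for its derivative, the entropy: the
powers of these quantities which are linear in $t$ along $\U$ are concave or
convex along other solutions. They ask whether the same holds for the
derivatives of higher order. More generally, one would like to know how far the
extremality of $\U$ goes, and whether it extends from integral quantities to
pointwise ones.

When $p>1$, the basic pointwise question concerns the free boundary:
\emph{can a solution of unit mass move away from its initial support faster
than $\U$?} On the line it cannot, by the shifting comparison principle of
J.L.~V\'azquez \cite{V83}. This principle amounts to a contraction in the
Wasserstein distance $W_\infty$. The contraction fails if $d\ge2$ \cite{V05a},
because a front which closes around a hole reaches an unbounded speed \cite{AG}.

We prove that the answer is nevertheless negative in every dimension. The reason
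is a structural property of the free boundary. If $\T[u_0](x)$ is the time at
which the solution becomes positive at $x$, then
\begin{equation}\label{Mink}
\T[u_0+v_0]^{-\frac1{p-1}}\le\T[u_0]^{-\frac1{p-1}}+\T[v_0]^{-\frac1{p-1}}\,.
\end{equation}
A decomposition of the datum into Dirac masses then gives
\begin{equation}\label{Riesz}
\T[u_0](x)^{-\frac1{p-1}}\le r_\star^n\int_{\R^d}\frac{du_0(y)}{|x-y|^n}\,,
\end{equation}
with equality at every point for Barenblatt solutions. Neither inequality
requires any regularity or symmetry. They hold through waiting times, collisions
of fronts and hole filling.

\medskip
Our starting point is Theorem~\ref{T1}: the time integral of $u^p$ at a fixed
point is a convex functional of $u_0$ if $p>1$, and a concave one if $p<1$. Its
proof is elementary. Combined with a scaling, it gives \eqref{Mink} and
\eqref{Riesz} in Theorem~\ref{T2}. Theorem~\ref{T3} turns \eqref{Riesz} into
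bounds for the solution itself. Theorem~\ref{T4} settles the question of
\cite{DT} for $p>1$. Thus the second moment can be replaced by an arbitrary
convex moment in the comparison with $\U$, but the hierarchy of its time
derivatives stops at the entropy.

\medskip
We end this introduction with some references. For the general theory, see
\cite{Vbook,DK}. Up to constants which are not optimal, arrival and waiting times
are controlled by the mass of $u_0$ in balls \cite{AC,Al,CS}. Exact waiting times
are known for particular one-dimensional data \cite{ACK}. Symmetrization
\cite{V05b} compares the volume of the support with that of $\U$, but gives no
information on its position. The regularity of the free boundary is studied in
\cite{CF,KKV,LWZ}, and its position for large times is determined in
\cite{Seis,KKV}. Besides \cite{V83}, the closest sharp result that we know is
M.~Sakai's bound on the frontier of a Hele-Shaw flow \cite{Sakai}, which formally
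corresponds to $p=\infty$.

The tools that we use are classical. Integrating \eqref{poro} in time and
comparing potentials goes back at least to M.~Pierre \cite{Pierre}. The link
between the integrated equation and the control of martingales appears in the
work of M.~Huesmann and D.~Trevisan \cite{HT}. The Harnack inequality of
Section~\ref{Sec:Env} is the integrated form \cite{AuB} of the Aronson-B\'enilan
estimate \cite{AB}. To our knowledge, \eqref{Mink}, \eqref{Riesz} and their
consequences for $d\ge2$ are new.

\section{Notations, main results and consequences}\label{Sec:Main}

Let $\M$ be the cone of finite nonnegative Borel measures on $\R^d$, with the
narrow topology, and let $\|u_0\|$ denote the mass of $u_0\in\M$. If $u$ solves
\eqref{poro}, we set
\[
\W[u_0](t,x):=\int_0^tu(s,x)^p\,ds\in[0,\infty]\,.
\]
We write $u_0=\int u_\theta\,d\pi(\theta)$ if $\pi$ is a finite measure,
$\theta\mapsto u_\theta\in\M$ is measurable, and the two sides agree as elements
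of $\M$.

\begin{thm}\label{T1}
Let $u_0=\int u_\theta\,d\pi(\theta)$, where $\pi$ is a probability measure.
If $p>1$, then
\begin{equation}\label{super}
\W[u_0](t,x)\le\int\W[u_\theta](t,x)\,d\pi(\theta)
\qquad\forall\,t>0\,,\ x\in\R^d\,.
\end{equation}
If $\max\{0,1-2/d\}<p<1$, the reverse inequality holds.
\end{thm}

For a probability measure $u_0=\int\delta_y\,du_0(y)$, this compares the solution
with the linear superposition $u_0*\U(t)$ of Barenblatt solutions.

\begin{cor}\label{C1}
Let $\|u_0\|=1$ and let $\psi:\R^d\to[0,\infty)$ be convex. If $p>1$, then
\[
\int_{\R^d}\psi\,u(t)\,dx\le\int_{\R^d}\psi\,\big(u_0*\U(t)\big)\,dx
\qquad\forall\,t>0\,.
\]
If $0<p<1$ and $p\ge1-1/d$, the reverse inequality holds.
\end{cor}

Both statements are proved in Section~\ref{Sec:Super}.

\medskip
In the remainder of this section, $p>1$. The \emph{arrival time} and the
associated functional are
\[
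\T[u_0](x):=\inf\{t>0\,:\,u(t,x)>0\}\,,\qquad
\N[u_0]:=\T[u_0]^{-\frac1{p-1}}\in[0,\infty]\,.
\]
Positivity persists in time, so that $\{u(t)>0\}=\{\T[u_0]<t\}$. Hence $\T[u_0]$
describes the whole free boundary. On the boundary of the initial support, it is
the waiting time.

\begin{thm}\label{T2}
Let $p>1$ and $x\in\R^d$. The functional $u_0\mapsto\N[u_0](x)$ is nondecreasing
and positively homogeneous of degree one on $\M$. For any finite measure $\pi$,
\begin{equation}\label{MinkInt}
u_0=\int u_\theta\,d\pi(\theta)\quad\Longrightarrow\quad
\N[u_0](x)\le\int\N[u_\theta](x)\,d\pi(\theta)\,.
\end{equation}
In particular \eqref{Mink} and \eqref{Riesz} hold, and for all $u_0$, $v_0\in\M$,
\begin{equation}\label{Lip}
\N[u_0](x)\le\N[v_0](x)+r_\star^n\int_{\R^d}\frac{d(u_0-v_0)_+(y)}{|x-y|^n}\,.
\end{equation}
There is equality in \eqref{Lip} if $u_0\ge v_0$ are multiples of the same Dirac
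mass.
\end{thm}

Inequality \eqref{Lip} is a Lipschitz estimate for the free boundary, with
optimal kernel and optimal constant. Suppose for instance that $u_0=v_0$ in the
ball $B_\delta(x)$ and that both solutions reach $x$ before time $t$. The mean
value theorem then gives
\[
\big|\T[u_0](x)-\T[v_0](x)\big|\le(p-1)\,t^{\frac p{p-1}}
\Big(\frac{r_\star}\delta\Big)^n\,\|u_0-v_0\|_{\rm TV}\,.
\]

Theorem~\ref{T2} also identifies the fastest and the slowest data. Let $\sigma$
be the uniform probability measure on the unit sphere, and let
$T_\sigma:=\T[\sigma](0)$, which is finite by \cite{AC}.

\begin{cor}\label{C2}
Let $p>1$ and $u_0\in\M$.
\begin{itemize}
\item[\rm(i)] If $\|u_0\|=1$, then $u(t,x)=0$ whenever
$\dist(x,\supp u_0)\ge R_\star(t)$.
\item[\rm(ii)] If $u_0$ has mass $M>0$ in the closed ball of center $x$ and
radius $R>0$, then $\T[u_0](x)\le T_\sigma\,M^{1-p}\,R^\mu$.
\end{itemize}
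The first bound is attained by Dirac masses, and the second one by the uniform
measures on $\partial B_R(x)$.
\end{cor}

Part (ii) identifies the best constant in the estimate of the arrival time due to
D.G.~Aronson and L.A.~Caffarelli \cite{AC}. The proofs are in
Section~\ref{Sec:Arrival}, together with a variational formula for $\N$.

\medskip
Next we bound the solution itself. We write $\U(t,r)$ for the value of $\U(t)$ at
distance $r$ from the origin.

\begin{thm}\label{T3}
Let $p>1$ and let $u_0$ be a compactly supported probability measure. The
following bounds hold for all $t>0$ and $x\in\R^d$.
\begin{itemize}
\item[\rm(i)] If $K$ is the convex hull of $\supp u_0$, then
\[
u(t,x)\le\U\big(t,\dist(x,K)\big)\,.
\]
\item[\rm(ii)] If $\supp u_0\subset\overline{B_a(0)}$ and $\int y\,du_0(y)=0$,
then
\[
u(t,x)\le\U\Big(t,\frac{|x|}{\lambda(t)}\Big)\quad\text{with}\quad
\lambda(t):=\sqrt{1+\frac{(n+1)\,a^2}{R_\star(t)^2}}\,.
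\]
\end{itemize}
\end{thm}

In case (ii), $u(t)$ and $\U(t)$ both have unit mass and lie below the same
function of mass $\lambda(t)^d$. Therefore
\[
\supp u(t)\subset\big\{|x|^2\le R_\star(t)^2+(n+1)\,a^2\big\}\,,\qquad
\|u(t)-\U(t)\|_{\mathrm L^1}\le2\,\big(\lambda(t)^d-1\big)\,.
\]
As $t\to\infty$, the relative error is of order $t^{-2/\mu}$. This is the sharp
order, obtained for large times in \cite{Seis,KKV} from the regularity of the
free boundary. Here the bounds are explicit and hold from $t=0$ on. See
Section~\ref{Sec:Env}.

\medskip
Finally, let $\Theta(t):=\frac1d\int_{\R^d}|x|^2\,u\,dx$ and
$\mathsf E(t):=\int_{\R^d}u^p\,dx$, so that $\Theta'=2\,\mathsf E$. Along $\U$ we
have $\Theta(t)=\Theta_\star\,t^{2/\mu}$ for a constant $\Theta_\star$, and
\[
\mathsf G_k:=\big|\Theta^{(k)}\big|^{-1/\gamma_k}\,,\qquad\gamma_k:=k-\frac2\mu\,,
\]
is proportional to $t$. The cases $k=0$ and $k=1$ are those of \cite{DT}, where
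it is asked whether the second variation still has a sign for larger $k$. We say
that $\mathsf G_k$ is concave (resp.\ convex) if $\Theta\in C^k(0,\infty)$,
$\Theta^{(k)}$ does not vanish, and $\mathsf G_k$ is concave (resp.\ convex) on
$(0,\infty)$.

\begin{thm}\label{T4}
Let $p>1$, $d\ge1$ and $k\ge2$. There are bounded, compactly supported data of
unit mass for which $\mathsf G_k$ is not concave, and others for which it is not
convex.
\end{thm}

The proof is in Section~\ref{Sec:Higher}.

\section{A direct proof of the superposition inequality}\label{Sec:Super}

\subsection{Preliminary results}

We use the following standard facts, for which we refer to
\cite{Pierre,DK,Vbook}.
\begin{itemize}
\item[(a)] For $u_0\in\M$ there is a unique nonnegative continuous
distributional solution of \eqref{poro} on $(0,\infty)\times\R^d$ such that
$u(t)\to u_0$ in $\mathcal D'(\R^d)$ as $t\to0$. The mass is conserved, and
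ordered data give ordered solutions.
\item[(b)] One has $u(t,x)\le C\,\|u_0\|^{2/\mu}\,t^{-d/\mu}$, and uniformly
bounded families of solutions are locally equicontinuous.
\item[(c)] If $u_0$ is Lipschitz with compact support, then $u\le\max u_0$ and
$u$ is continuous up to $t=0$. Moreover $u(t,x)\to0$ as $|x|\to\infty$, uniformly
on bounded time intervals.
\end{itemize}
If $p>1$, then (b) gives $\int u(s)^p\,dx\le C\,s^{2/\mu-1}$. If $p<1$, H\"older's
inequality gives $\int_Bu(s)^p\,dx\le|B|^{1-p}\,\|u_0\|^p$ for any ball $B$. In
both cases,
\begin{equation}\label{small}
\int_0^\tau\!\!\int_Bu^p\,dx\,ds\le C\,(\tau+\tau^{2/\mu})\,,
\end{equation}
where $C$ depends only on $d$, $p$, $B$ and a bound on the mass. In particular
$\W[u_0](t)$ is locally integrable, and
\begin{equation}\label{dual}
\Delta\W[u_0](t)=u(t)-u_0\quad\text{in }\mathcal D'(\R^d)\,.
\end{equation}

\begin{lem}\label{L1}
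If $u_0^j\to u_0$ in $\M$, then $u^j\to u$ locally uniformly in
$(0,\infty)\times\R^d$, and $\W[u_0^j](t)\to\W[u_0](t)$ in
$\mathrm L^1_{\rm loc}(\R^d)$ for each $t>0$.
\end{lem}

\begin{proof}
By (b), every subsequence has a further subsequence which converges locally
uniformly to a nonnegative continuous solution. For $\eta\in C_c^\infty(\R^d)$,
\eqref{small} and \eqref{dual} show that
$\int\eta\,u^j(\tau)\,dx-\int\eta\,du_0^j\to0$ as $\tau\to0$, uniformly in $j$.
The limit therefore has initial trace $u_0$, and it is equal to $u$ by (a). The
second assertion follows from the first one and from \eqref{small}.
\end{proof}

This lemma also shows that $\W[u_\theta](t,x)$ is jointly measurable in
$(\theta,x)$. The next one allows us to pass from almost every point to every
point. We denote by $A_rf(x)$ the average of $f$ on $B_r(x)$.

\begin{lem}\label{L2}
Let $f=\W[u_0](t)$. For all $x\in\R^d$ and $r>0$,
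\[
f(x)\le\liminf_{s\to0}A_sf(x)\quad\text{and}\quad
A_rf(x)\le f(x)+\frac{\|u(t)\|_\infty\,r^2}{2\,(d+2)}\,.
\]
\end{lem}

\begin{proof}
The continuous functions $f_\varepsilon:=\int_\varepsilon^tu^p\,ds$ increase to
$f$ as $\varepsilon\downarrow0$. Hence $f$ is lower semicontinuous, which gives
the first inequality. Since
$\Delta f_\varepsilon=u(t)-u(\varepsilon)\le\|u(t)\|_\infty$, the function
$y\mapsto f_\varepsilon(y)-\|u(t)\|_\infty\,|y-x|^2/(2\,d)$ is superharmonic. The
second inequality follows for $f_\varepsilon$, and then for $f$ by monotone
convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Let $\varsigma=\pm1$ be the sign of $p-1$.

\medskip\noindent\emph{1) Finite sums of smooth data.}
Let $u_0=\sum_i\pi_i\,u_{i,0}$ be a finite convex combination of nonnegative
functions in $C_c^\infty(\R^d)$. Let $u_i$ be the corresponding solutions, and
set
\[
\bar u:=\sum_i\pi_i\,u_i\,,\qquad
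\zeta:=\varsigma\,\Big(\W[u_0]-\sum_i\pi_i\,\W[u_{i,0}]\Big)\,.
\]
The initial data cancel in \eqref{dual}. Since $s\mapsto\varsigma\,s^p$ is
convex, we get
\begin{equation}\label{zeta}
\Delta\zeta=\varsigma\,(u-\bar u)\,,\qquad
\frac{\partial\zeta}{\partial t}
=\varsigma\,\Big(u^p-\sum_i\pi_i\,u_i^p\Big)\le\varsigma\,(u^p-\bar u^p)\,.
\end{equation}
Fix $t>0$. By (c), $\zeta$, $\partial_t\zeta$ and $\Delta\zeta$ are continuous on
$[0,t]\times\R^d$. Moreover $\zeta$ vanishes at time zero and tends to zero
uniformly as $|x|\to\infty$.

Suppose that $\zeta$ is positive somewhere. For a small $\varepsilon>0$, the
function $\zeta(s,x)-\varepsilon\,s$ then has a positive maximum on
$[0,t]\times\R^d$, attained at a positive time. At this point
$\partial_t\zeta\ge\varepsilon$. We also have $\Delta\zeta\le0$ there, because a
continuous function whose distributional Laplacian is continuous and positive
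near a point cannot have a local maximum at that point. As $s\mapsto s^p$ is
increasing, \eqref{zeta} gives $\partial_t\zeta\le0$, a contradiction. Hence
$\zeta\le0$.

\medskip\noindent\emph{2) General data.}
Fix $t>0$ and a bounded, compactly supported, measurable function $\eta\ge0$. Let
\[
\Phi(v_0):=\int_{\R^d}\eta\,\W[v_0](t)\,dx\,.
\]
By Lemma~\ref{L1}, $\Phi$ is continuous on $\M$. By Step~1 and mollification,
$\varsigma\,\Phi$ is convex on $\M$.

Let $\theta_1,\theta_2,\dots$ be independent with law $\pi$. We apply the law of
large numbers to the masses $\|u_{\theta_i}\|$, to the integrals of a countable
dense family of test functions, and to the nonnegative variables
$\Phi(u_{\theta_i})$. Almost surely, as $j\to\infty$,
\[
\frac1j\sum_{i=1}^ju_{\theta_i}\to u_0\ \text{ in }\M\,,\qquad
\frac1j\sum_{i=1}^j\Phi(u_{\theta_i})\to\int\Phi(u_\theta)\,d\pi(\theta)\,.
\]
Thus $\Phi(u_0)\le\int\Phi(u_\theta)\,d\pi$ if $p>1$, and the reverse inequality
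holds if $p<1$.

\medskip\noindent\emph{3) Pointwise values.}
Take $\eta=|B_r|^{-1}\,\mathbf 1_{B_r(x)}$. If $p>1$, Step~2, Lemma~\ref{L2} and
(b) give
\[
A_r\W[u_0](t,x)\le\int\W[u_\theta](t,x)\,d\pi
+C\,r^2\,t^{-d/\mu}\int\|u_\theta\|^{2/\mu}\,d\pi\,.
\]
The last integral is finite because $2/\mu<1$. Letting $r\to0$ and using
Lemma~\ref{L2} again proves \eqref{super}. If $p<1$, we obtain instead
\[
\W[u_0](t,x)+\frac{\|u(t)\|_\infty\,r^2}{2\,(d+2)}
\ge\int A_r\W[u_\theta](t,x)\,d\pi\,,
\]
and we conclude by Fatou's lemma and Lemma~\ref{L2}.\qed

\subsection{Convex moments}

\begin{proof}[Proof of Corollary~\ref{C1}]
By Theorem~\ref{T1} and \eqref{dual}, the locally integrable function
$D:=\varsigma\,\big(u_0*\W[\delta_0](t)-\W[u_0](t)\big)$ is nonnegative, and
$\Delta D=\varsigma\,\big(u_0*\U(t)-u(t)\big)$.

Assume first that $\psi$ is smooth and Lipschitz. Let $\chi$ be a smooth, radially
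nonincreasing cut-off which is equal to $1$ on $B_1$ and to $0$ outside $B_2$, and
set $\chi_R:=\chi(\cdot/R)$. Since $\Delta\psi\ge0$, we have for $R\ge1$
\[
\varsigma\int_{\R^d}\psi\,\chi_R\,\big(u_0*\U(t)-u(t)\big)\,dx
=\int_{\R^d}D\,\Delta(\psi\,\chi_R)\,dx\ge-\frac CR\int_{R<|x|<2R}D\,dx\,.
\]
The right-hand side tends to zero as $R\to\infty$. Indeed, $D$ is integrable if
$p>1$. If $p<1$, then $D\le\W[u_0](t)$, and since $d\,(1-p)\le1$,
\[
\int_{R<|x|<2R}D\,dx\le C\,R^{d(1-p)}\int_0^t\Big(\int_{|x|>R}u(s)\,dx\Big)^pds
=o(R)\,.
\]
The claim follows by monotone convergence. It extends to Lipschitz convex
functions by mollification, and then to all nonnegative convex functions, which
are increasing limits of Lipschitz ones.
\end{proof}

\section{Arrival times}\label{Sec:Arrival}

From now on, $p>1$. Since $u$ is continuous, for any $\Lambda>0$ we have
\begin{equation}\label{level}
\N[u_0](x)\le\Lambda\quad\Longleftrightarrow\quad
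\T[u_0](x)\ge\Lambda^{1-p}\quad\Longleftrightarrow\quad
\W[u_0](\Lambda^{1-p},x)=0\,.
\end{equation}
The sublevel sets of $\N[\,\cdot\,](x)$ are therefore closed by Lemma~\ref{L1}
and convex by Theorem~\ref{T1}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Monotonicity follows from (a). For $c>0$, the solution with datum $c\,u_0$ is
$c\,u(c^{p-1}t,x)$. Hence $\N[c\,u_0]=c\,\N[u_0]$.

To prove \eqref{MinkInt}, we may assume that $u_0\ne0$ and that the right-hand
side is finite. We may also discard those $\theta$ for which $u_\theta=0$. For
$\varepsilon>0$, let
\[
m_\theta:=\N[u_\theta](x)+\varepsilon\,\|u_\theta\|\,,\qquad
\Lambda:=\int m_\theta\,d\pi\,,\qquad
\tilde u_\theta:=\frac\Lambda{m_\theta}\,u_\theta\,,\qquad
d\tilde\pi:=\frac{m_\theta}\Lambda\,d\pi\,.
\]
Then $\tilde\pi$ is a probability measure and
$u_0=\int\tilde u_\theta\,d\tilde\pi$. By homogeneity,
$\N[\tilde u_\theta](x)\le\Lambda$, so that
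$\W[\tilde u_\theta](\Lambda^{1-p},x)=0$ by \eqref{level}. Theorem~\ref{T1} gives
$\W[u_0](\Lambda^{1-p},x)=0$, that is,
\[
\N[u_0](x)\le\Lambda=\int\N[u_\theta](x)\,d\pi+\varepsilon\,\|u_0\|\,.
\]
Letting $\varepsilon\to0$ proves \eqref{MinkInt}, of which \eqref{Mink} is a
special case.

By \eqref{ba}, $\T[\delta_y](x)=(|x-y|/r_\star)^\mu$, and so
$\N[\delta_y](x)=(r_\star/|x-y|)^n$. Applying \eqref{MinkInt} to
$u_0=\int\delta_y\,du_0(y)$ gives \eqref{Riesz}. Since
$u_0\le v_0+(u_0-v_0)_+$, inequality \eqref{Lip} follows from monotonicity,
\eqref{Mink} and \eqref{Riesz}. The equality case follows from homogeneity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
(i) By \eqref{Riesz}, $\N[u_0](x)\le(r_\star/R_\star(t))^n=t^{-1/(p-1)}$. Hence
$\T[u_0](x)\ge t$ and $u(t,x)=0$.

(ii) By monotonicity, translation and scaling, we may assume that $x=0$ and that
$u_0$ is a probability measure on the closed unit ball. Let $u_0^\sharp$ be the
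average of the images of $u_0$ under the orthogonal group. All these images have
the same arrival time at the origin, so that \eqref{MinkInt} gives
$\T[u_0](0)\le\T[u_0^\sharp](0)$.

We now use the concentration comparison theorem \cite{V05b}. It states that if two
radial nonnegative data $f$, $g\in\mathrm L^1(\R^d)$ satisfy
$\int_{B_r}f\le\int_{B_r}g$ for all $r>0$, then so do the solutions at every
time. It extends to radial measures: add to the radial variable an independent
variable, uniformly distributed on $(0,\varepsilon)$, which preserves the order,
and let $\varepsilon\to0$ using Lemma~\ref{L1}.

Since $\sigma(B_r)\le u_0^\sharp(B_r)$ for all $r$, the corresponding solutions
satisfy $\int_{B_r}u_\sigma(t)\le\int_{B_r}u^\sharp(t)$. Dividing by $|B_r|$ and
letting $r\to0$ gives $u_\sigma(t,0)\le u^\sharp(t,0)$. Therefore
$\T[u_0^\sharp](0)\le T_\sigma$.
\end{proof}

For regular data, $\N$ can be written explicitly as a supremum of linear
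functionals. Let $(\mathsf B_s)$ be a standard Brownian motion in $\R^d$ on a
filtered probability space. Given a bounded, nonnegative, progressively
measurable process $(\alpha_s)$, let
$X_s:=x+\int_0^s\sqrt{2\,\alpha_r}\,d\mathsf B_r$.

\begin{prop}\label{P1}
Let $u_0\ge0$ be Lipschitz with compact support, and let $p':=p/(p-1)$. Then
\[
\T[u_0](x)^{-\frac1{p-1}}=\frac{p^{p'}}{p-1}\,\sup_{\alpha\not\equiv0}\,
\frac{\mathbb E\int_0^1\alpha_s\,u_0(X_s)\,ds}
{\mathbb E\int_0^1\alpha_s^{p'}\,ds}\,.
\]
\end{prop}

\begin{proof}
Let $c:=(p-1)\,p^{-p'}$ and $A\ge p\,(\max u_0)^{p-1}$. By \eqref{dual} and (c),
$\W=\W[u_0]$ satisfies
\[
\frac{\partial\W}{\partial t}=(\Delta\W+u_0)^p
=\max_{0\le\alpha\le A}\big\{\alpha\,(\Delta\W+u_0)-c\,\alpha^{p'}\big\}\,,
\qquad\W(0)=0\,.
\]
The functions $\W$, $\partial_t\W$ and $\Delta\W$ are bounded and continuous on
$[0,1]\times\R^d$. Hence $\W$ is Lipschitz and, by the observation on local
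maxima made after \eqref{zeta}, it is a viscosity solution. A Bellman equation
with a compact set of controls and Lipschitz data has a unique Lipschitz
viscosity solution, namely its value function \cite[Chapter~4]{YZ}. Thus
\[
\W[u_0](1,x)=\sup_{\alpha\le A}\,
\mathbb E\int_0^1\big(\alpha_s\,u_0(X_s)-c\,\alpha_s^{p'}\big)\,ds\,.
\]
Since $A$ is arbitrarily large, the supremum may be taken over all bounded
$\alpha$. Apply this formula to $u_0/\Lambda$. By \eqref{level},
$\N[u_0](x)\le\Lambda$ if and only if
$\mathbb E\int_0^1\alpha_s\,u_0(X_s)\,ds\le
\Lambda\,c\,\mathbb E\int_0^1\alpha_s^{p'}\,ds$ for all $\alpha$.
\end{proof}

\section{Barenblatt envelopes}\label{Sec:Env}

This section contains the proof of Theorem~\ref{T3}. Let
$v:=\frac p{p-1}\,u^{p-1}$ be the pressure, and define
\[
\rho(y):=\Big(\int_{\R^d}\frac{du_0(z)}{|y-z|^n}\Big)^{-1/n}\,.
\]
Inequality \eqref{Riesz} states that $u(t,y)=0$ as long as
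$R_\star(t)\le\rho(y)$. A Harnack inequality carries this information backwards
in time.

\begin{prop}\label{P2}
Let $u_0\in\M\setminus\{0\}$, $t>0$ and $R=R_\star(t)$. For all $x$, $y\in\R^d$
such that $\rho(y)>R$,
\begin{equation}\label{env}
v(t,x)\le\frac{R^2}{2\,\mu\,t}\;\frac{|x-y|^2}{\rho(y)^2-R^2}\,.
\end{equation}
\end{prop}

\begin{proof}
Let $b:=1-2/\mu=d\,(p-1)/\mu$. We first recall why, for $0<t<T$,
\begin{equation}\label{harnack}
t^b\,v(t,x)\le T^b\,v(T,y)+\frac{|x-y|^2}{2\,\mu\,(T^{2/\mu}-t^{2/\mu})}\,.
\end{equation}
Consider a datum $f+\varepsilon$, with $0\le f\in C_c^\infty(\R^d)$ and
$\varepsilon>0$. The solution is smooth and positive, and it satisfies the
Aronson-B\'enilan estimate $\Delta v\ge-d/(\mu\,t)$ \cite{AB}. Hence
\[
\frac{\partial v}{\partial t}=(p-1)\,v\,\Delta v+|\nabla v|^2
\ge|\nabla v|^2-\frac bt\,v\,.
\]
Along any smooth path $X$ we deduce that
\[
\frac d{ds}\Big(s^b\,v\big(s,X(s)\big)\Big)
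\ge s^b\,\big(|\nabla v|^2+\nabla v\cdot X'\big)\ge-\frac14\,s^b\,|X'|^2\,.
\]
The choice $X(s)=x+(y-x)\,(s^{2/\mu}-t^{2/\mu})/(T^{2/\mu}-t^{2/\mu})$ gives
\eqref{harnack}. As $\varepsilon\downarrow0$ these solutions decrease to the
solution with datum $f$, and Lemma~\ref{L1} extends \eqref{harnack} to all of
$\M$.

Now take $T=(\rho(y)/r_\star)^\mu$. Then $v(T,y)=0$ by \eqref{Riesz}, and
$T^{2/\mu}-t^{2/\mu}=(\rho(y)^2-R^2)/r_\star^2$. Since
$r_\star^2\,t^{-b}=R^2/t$, this proves \eqref{env}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Let $r:=\dist(x,K)$, and note that $\rho\ge\dist(\cdot,K)$. If $r\ge R$, then
$u(t,x)=0$. If $r=0$, we let $|y|\to\infty$ in \eqref{env} and get
$v\le R^2/(2\,\mu\,t)$. If $0<r<R$, let $x_0$ be the projection of $x$ onto $K$
and choose $y=x_0+R^2\,(x-x_0)/r^2$. By convexity of $K$, $\dist(y,K)=R^2/r$.
Since $|x-y|=(R^2-r^2)/r$, inequality \eqref{env} gives
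$v(t,x)\le(R^2-r^2)/(2\,\mu\,t)$. In view of \eqref{ba}, this is the claim.

(ii) We first show that
\begin{equation}\label{rho}
\rho(y)^2\ge|y|^2-(n+1)\,a^2\qquad\forall\,y\in\R^d\,.
\end{equation}
This is obvious if $|y|\le a$. Otherwise, write $a=|y|\,\tanh s$. Under $u_0$,
the variable $\xi=z\cdot y/|y|$ takes values in $[-a,a]$ and has mean zero, and
$|y-z|\ge|y|-\xi$. The convex function $\xi\mapsto(|y|-\xi)^{-n}$ lies below its
chord on $[-a,a]$, so that
\[
\rho(y)^{-n}\le\frac{(|y|-a)^{-n}+(|y|+a)^{-n}}2
=|y|^{-n}\,(\cosh s)^n\,\cosh(n\,s)\,.
\]
Integrating the inequality $\tanh(n\,s)\le n\,\tanh s$ gives
$\cosh(n\,s)\le(\cosh s)^{n^2}$. Therefore
\[
\rho(y)^2\ge|y|^2\,(\cosh s)^{-2\,(n+1)}
=|y|^2\,\Big(1-\frac{a^2}{|y|^2}\Big)^{n+1},
\]
and \eqref{rho} follows from Bernoulli's inequality.

Let $L:=\lambda(t)\,R$, so that \eqref{rho} reads
$\rho(y)^2-R^2\ge|y|^2-L^2$. If $|x|\ge L$, then $\rho(x)\ge R$ and $u(t,x)=0$.
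If $0<|x|<L$, we choose $y=L^2\,x/|x|^2$ in \eqref{env} and obtain
\[
v(t,x)\le\frac{R^2}{2\,\mu\,t}\;\frac{|x-y|^2}{|y|^2-L^2}
=\frac1{2\,\mu\,t}\,\Big(R^2-\frac{|x|^2}{\lambda(t)^2}\Big)\,.
\]
The case $x=0$ follows by continuity.
\end{proof}

\section{Higher order derivatives of the second moment}\label{Sec:Higher}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $\gamma:=\gamma_k$. Since $\mu>2$, we have $\gamma>k-1$. The scaling
$u\mapsto c\,u(c^{p-1}t,x)$ preserves the concavity and the convexity of
$\mathsf G_k$, so that the mass need not be normalized.

\medskip\noindent\emph{1) Concavity fails for oscillating data.}
Let $w$ be the periodic solution with datum $f(x)=2+\cos(2\pi x_1)$, and let
$e(t):=\int_{[0,1]^d}w^p\,dx$. As $1\le w\le3$, the equation is uniformly
parabolic. By Poincar\'e's inequality and parabolic regularity, $w-2$ and all its
derivatives decay exponentially in time, and so do the derivatives of $e$.
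Moreover $e$ is not constant, because $e'(0)<0$.

For an integer $L$, let $Q_L:=[0,L]^d$ and let $u_L$ be the solution with datum
$f\,\mathbf 1_{Q_L}$. It has mass $2\,L^d$, and $u_L\le w$ by comparison. If
$\eta\in C_c^\infty((0,1)^d)$ and $0\le\eta\le1$, then
\[
\Big|\frac d{dt}\int_{\R^d}\eta(x/L)\,u_L\,dx\Big|
\le3^p\,L^{d-2}\,\|\Delta\eta\|_{\mathrm L^1}\,.
\]
Letting $L\to\infty$ and then $\eta\uparrow1$, we find that
$L^{-d}\int_{Q_L}u_L(t)\,dx\to2$ for each $t$. Since $u_L\le w$ and
$\int_{Q_L}w\,dx=2\,L^d$, this means that
$L^{-d}\,\|u_L(t)-w(t)\,\mathbf 1_{Q_L}\|_{\mathrm L^1}\to0$. Hence
$e_L:=L^{-d}\int_{\R^d}u_L^p\,dx$ converges to $e$ pointwise and boundedly, and
thus in $\mathcal D'(0,\infty)$.

Suppose that $\mathsf G_k$ is concave for every $u_L$. For a positive concave
function on $(0,\infty)$, the ratio $\mathsf G_k(t)/t$ is nonincreasing. Since
$\Theta^{(k)}=2\,L^d\,e_L^{(k-1)}$, one of the two functions
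$\pm\,t^\gamma\,e_L^{(k-1)}$ is then positive and nondecreasing. The sign is the
same along a subsequence. In the limit, one of the functions
$\pm\,t^\gamma\,e^{(k-1)}$ is nonnegative and nondecreasing. It tends to zero as
$t\to\infty$, and therefore vanishes identically. Thus $e$ is a bounded
polynomial, hence a constant. This is a contradiction.

\medskip\noindent\emph{2) Convexity fails for two sources.}
Let $u_0=\frac12\,(\delta_y+\delta_{-y})$ with $y\ne0$. Until the supports meet,
$u$ is the sum of two Barenblatt solutions of mass $1/2$. During this time,
\[
\Theta(t)=\Theta(0)+q\,\Theta_\star\,t^{2/\mu}\,,\qquad
q:=2^{-2\,(p-1)/\mu}<1\,,
\]
and $\mathsf G_k$ is linear. Suppose that $\mathsf G_k$ is convex. It then stays
above this linear function for all $t>0$. If $\mathsf E_\star$ denotes the
entropy of $\U$, this gives
\[
\big|\mathsf E^{(k-1)}(t)\big|\le q\,\big|\mathsf E_\star^{(k-1)}(t)\big|
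=C\,t^{-\gamma}\qquad\forall\,t>0\,.
\]
As $\gamma>k-1$, we can integrate $\mathsf E^{(k-1)}$ from infinity $k-1$ times.
The result differs from $\mathsf E$ by a polynomial, which is zero because
$\mathsf E(t)\to0$ by (b). Hence $\mathsf E\le q\,\mathsf E_\star$, and
$\Theta(t)\le\Theta(0)+q\,\Theta_\star\,t^{2/\mu}$ for all $t$. This is
impossible: the bounds on the support and on the $\mathrm L^1$ distance stated
after Theorem~\ref{T3} show that $t^{-2/\mu}\,\Theta(t)\to\Theta_\star$.

To get a bounded datum, restart this solution at a positive time before the
supports meet. Since $\mathsf G_k$ is linear until they meet, it is still not
convex.
\end{proof}

We close with three remarks on the scope of these results.
\begin{enumerate}
\item[(i)] The integration in time cannot be removed from Theorem~\ref{T1} by
comparing the densities directly. Indeed $u(t)$ and $u_0*\U(t)$ have the same
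mass, so that they are pointwise ordered only if they coincide.
\item[(ii)] The argument for Corollary~\ref{C2}\,(i) applies to superpositions of
any solution. If $\nu$ is a probability measure, \eqref{MinkInt} gives
$\N[\nu*u_0]\le\nu*\N[u_0]$. The positivity set of the solution with datum
$\nu*u_0$ is thus contained in $\supp\nu+\{u(t)>0\}$. This is a form of shifting
comparison which survives in every dimension.
\item[(iii)] Several questions are not settled here. We identify the extremal
datum in Corollary~\ref{C2}\,(ii), but we do not compute $T_\sigma$ for $d\ge2$.
We have no explicit lower bound to match Theorem~\ref{T3}. Finally,
Theorem~\ref{T4} does not cover the fast diffusion range.
\end{enumerate}

\end{document}
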